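\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\div{{\rm div}}
\def\reg{{\rm reg}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\WDiv{\operatorname{WDiv}}
\def\Cl{\operatorname{Cl}}
\def\Supp{{\rm Supp}}
\def\Spec{{\rm Spec}}
\def\cone{{\rm cone}}
\def\Xb{\overline{X}}
\def\Xh{\widehat{X}}

\begin{document}

\title{GIT-bags via monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a torus acting on a normal projective variety with finitely generated
total coordinate ring, Berchtold and Hausen described the inclusions between
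the sets of semistable points of linearized Weil divisors by an order relation
on certain cones, the GIT-bags. We give a short, self-contained proof of their
theorem. It needs neither the theory of good quotients nor a study of closed
orbits: the affine neighbourhoods required for semistability come from pairs of
monomials in the same variables, one invariant and one of ample degree.
\end{abstract}

\maketitle

\section*{Introduction}

In Geometric Invariant Theory~\cite{Mu}, the set of semistable points of a
reductive group action varies with the linearized line bundle. As long as the
bundle is ample, this variation is governed by a fan, see~\cite{BrPr},
\cite{DoHu}, \cite{Th} and~\cite{Re}. Ample bundles do not provide all
quasiprojective quotients, however, and on a singular variety one even needs
linearized Weil divisors~\cite{Ha}. For torus actions, F.~Berchtold and
J.~Hausen~\cite{BeHa} found a combinatorial description that covers all these
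divisors. The purpose of this note is to give a simpler proof of their main
result.

We work under the hypotheses of~\cite{BeHa}. A torus $T$ with character lattice
$M$ acts on a normal projective variety $X$, the group $\Cl(X)$ is free of
finite rank, and the total coordinate ring
$$
R \; = \; \bigoplus_{\Cl(X)} \Gamma(X,\mathcal{O}(D))
$$
is finitely generated. A lifting of the action to $\Xb = \Spec(R)$ grades $R$
by $\Cl(X) \oplus M$, and the degrees $(D,w)$ represent the $T$-linearized Weil
divisors. Each point $z \in \Xb$ has an orbit cone, spanned by the degrees of
the homogeneous functions not vanishing at~$z$. If $(D,w)$ has semistable
points, then its GIT-bag $\mu(D,w)$ is a certain intersection of orbit cones;
the bags and their ordering are recalled in Definition~\ref{bagdef}. The result
to be proved is~\cite[Theorem~4.3]{BeHa}, see Theorem~\ref{main} below:

\begin{introthm}[Berchtold, Hausen]
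For any two $T$-linearized Weil divisors on $X$ with GIT-bags $\mu(D_1,w_1)$
and $\mu(D_2,w_2)$, one has
$$
X^{ss}(D_1,w_1) \subset X^{ss}(D_2,w_2)
\iff
\mu(D_1,w_1) \ge \mu(D_2,w_2).
$$
\end{introthm}

The work lies in expressing semistability through orbit cones. A semistable
point needs an invariant section whose zero set has an \emph{affine}
complement, and for a divisor that is not ample this is a real condition.
In~\cite{BeHa}, the linearized divisor is first pulled back to $\Xb$, using
factoriality of $R$ and descent of equivariant bundles. Next, orbit closures
are analysed by means of their toric normalizations, and the closed orbits of
two tori in two open subsets of $\Xb$ are determined. Finally, an invariant
section is modified twice, each time by the separation property of good
quotients, and the result is shown to have the required affine complement.
Arzhantsev and Hausen~\cite{ArHa} later extended the passage from $\Xb$ to $X$
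to reductive groups, again by means of good quotients. We know of no other
approach to the theorem.

We replace these steps by two observations, which together prove the criterion
of Theorem~\ref{criterion}. Firstly, the zero set of a monomial in the
generators of $R$ depends only on which generators occur. So its complement is
affine as soon as some other choice of positive exponents gives an ample
degree. Secondly, a section not vanishing at a given point can be multiplied by
another such section so that the product has ample degree. Beyond this, we use
the definition of ampleness, elementary convexity and a few short lemmas, all
proved below. The argument also gives an explicit affine cover of each set of
semistable points, see Corollary~\ref{cover}.

Several ingredients are borrowed. The criterion itself is an equivalent form
of~\cite[Theorem~3.5]{BeHa}, and the formal step leading from it to the theorem
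follows~\cite{BeHa}. Our contribution is the proof of the criterion. The device
of changing the exponents of a monomial is familiar from the charts in Cox's
construction~\cite{Co}; it is used in~\cite[Section~2]{BeHa2} to glue the
variety of a bunched ring. The auxiliary lemmas are known, and we point to
their counterparts in~\cite{BeHa}, but no result of that paper is assumed.

Section~\ref{sec:lin} fixes the setting, and Section~\ref{sec:cones} provides
the one fact on orbit cones that we need. The criterion is proved in
Section~\ref{sec:crit} and the theorem in Section~\ref{sec:bags}. In
Section~\ref{sec:ex}, we follow the argument through an example.

\tableofcontents

\section{Linearized divisors}
\label{sec:lin}

In this section, we express the definition of semistability in terms of the
total coordinate ring. The ground field $\KK$ is algebraically closed and of
characteristic zero, and points are closed points.

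Let $X$ be a normal projective variety with $\Cl(X)$ free of finite rank. Fix a
subgroup $K \subset \WDiv(X)$ mapping isomorphically onto $\Cl(X)$, and put
$$
\mathcal{R} := \bigoplus_{D \in K} \mathcal{O}(D),
\qquad
R := \Gamma(X,\mathcal{R}),
\qquad
\Xh := \Spec_X(\mathcal{R}),
\qquad
\Xb := \Spec(R).
$$
We assume $R$ to be finitely generated and write $q \colon \Xh \to X$ for the
structure morphism. A nonzero $f \in R_D = \Gamma(X,\mathcal{O}(D))$ defines
two open sets:
$$
X_f \; := \; X \setminus \Supp(\div(f)+D),
\qquad
\Xb_f \; := \; \{z \in \Xb; \; f(z) \ne 0\}.
$$
As effective divisors do not cancel, we have $X_{fg} = X_f \cap X_g$.

For the whole text, fix an ample Cartier divisor $A \in K$. We use ampleness in
its two standard forms, see~\cite[Section~II.7]{Har}:
\begin{itemize}
\item[(A1)] The sets $X_g$, where $0 \ne g \in R_{mA}$ and $m > 0$, are affine
and cover $X$.
\item[(A2)] For every $E \in K$, the coherent sheaf
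$\mathcal{O}(mA+E) = \mathcal{O}(A)^{\otimes m} \otimes \mathcal{O}(E)$ is
generated by its global sections if $m$ is large.
\end{itemize}
The first lemma and its proof are standard, compare
\cite[Proposition~3.1]{BeHa}.

\begin{lemma}
\label{charts}
The map $q$ is surjective, and the canonical map $\Xh \to \Xb$ is an open
embedding. If $X_f$ is affine, then $q^{-1}(X_f) = \Xb_f$ holds.
\end{lemma}

\begin{proof}
The fibres of $q$ are nonempty, because $\mathcal{O}_X$ is a direct summand of
$\mathcal{R}$. A section of $\mathcal{R}$ over $X_f$ becomes a global one after
multiplication with a high power of $f$, and $1/f$ is a section over $X_f$.
Hence $\Gamma(X_f,\mathcal{R}) = R[f^{-1}]$. For affine $X_f$, this says that
$q^{-1}(X_f)$ is mapped isomorphically onto $\Xb_f$. Applied to the sets $X_g$
of~(A1) and their intersections $X_{gg'}$, it shows that $\Xh \to \Xb$ is an
open embedding.
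\end{proof}

Now let $T = \Spec(\KK[M])$ act on $X$. As in~\cite{BeHa}, we fix a
\emph{lifting}: a $T$-action on $\Xb$ that respects the $K$-grading of $R$,
leaves $\Xh$ invariant and makes $q$ equivariant. It grades $R$ by
$K \oplus M$, where
$$
R_{(D,w)} \; := \; \{f \in R_D; \; f(t \cdot z) = \chi^w(t) f(z)
\text{ for all } t \in T, \ z \in \Xb\}.
$$
The word \emph{homogeneous} always refers to this finer grading.

\begin{remark}
The lifting belongs to the data of the theorem. One always exists, because
every line bundle on a normal variety with a torus action is linearizable,
see~\cite[2.4]{KKLV}. Indeed, linearizing a basis of $K$ over the smooth locus
$X_{\reg}$ and taking tensor products gives a suitable action on
$\Gamma(X_{\reg},\mathcal{R}) = R$.
\end{remark}

A \emph{$T$-linearization} of a Weil divisor $D$ is a lift of the action on $X$
to the relative spectrum of $\bigoplus_{n \ge 0} \mathcal{O}(nD)$ that respects
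the grading. A point is \emph{semistable} if it lies in an affine set $X_f$
with $f \in \Gamma(X,\mathcal{O}(nD))$ invariant and $n > 0$,
see~\cite[Definitions~1.4 and~1.5]{BeHa}. Both notions carry over along a
linear equivalence, so it is enough to consider $D \in K$.

\begin{lemma}
\label{weights}
Every $T$-linearization of $D \in K$ determines a weight $w \in M$ such that,
for all $n > 0$, the space of invariant sections of $nD$ is $R_{(nD,nw)}$.
Every $w \in M$ occurs.
\end{lemma}

\begin{proof}
Via the lifting, $T$ acts on $\mathcal{R} = q_*\mathcal{O}_{\Xh}$ and thus on
$\bigoplus_{n \ge 0} \mathcal{O}(nD)$. This is one linearization of $D$, and
for it $t$ acts on $R_{(nD,v)}$ by $\chi^{-v}(t)$. On the invertible sheaf
$\mathcal{O}(D)\vert_{X_{\reg}}$, any second linearization differs from the
first by an invertible function $c$ on $T \times X_{\reg}$. Since
$\Gamma(X_{\reg},\mathcal{O}) = \KK$, the function $c$ depends only on~$t$.
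Since it compares two actions, it is a character $\chi^w$. For the second
linearization, $t$ therefore acts on $R_{(nD,v)}$ by $\chi^{nw-v}(t)$.
Conversely, the first linearization can be twisted by any character.
\end{proof}

We say that $u = (D,w)$ \emph{represents} the linearized divisor; this is the
convention of~\cite[Lemma~3.3]{BeHa}. Its set of semistable points
$X^{ss}(u)$ is the union of the affine ones among the sets $X_f$ with
$0 \ne f \in R_{nu}$ and $n > 0$.

\section{Orbit cones}
\label{sec:cones}

Here we recall orbit cones and show that their faces are orbit cones as well.
Cones are convex, polyhedral and live in rational vector spaces. We write
$\tau^{\circ}$ for the relative interior of $\tau$, and $\tau \preceq \omega$
for the face relation. The projection $K_{\QQ} \oplus M_{\QQ} \to K_{\QQ}$ is
called $\Pi$. The following facts are elementary,
see~\cite[Sections~6 and~18]{Ro}.
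\begin{itemize}
\item[(C1)] The relative interior of $\tau = \cone(v_1,\ldots,v_s)$ consists of
the sums $\sum a_jv_j$ with all $a_j > 0$. In particular,
$\tau^{\circ} + \tau \subset \tau^{\circ}$ and
$\Pi(\tau^{\circ}) = \Pi(\tau)^{\circ}$.
\item[(C2)] Each vector of a cone $\omega$ lies in the relative interior of a
face. A sum of vectors of $\omega$ lies in a face $\tau$ if and only if all
summands do. In particular, $\tau$ is spanned by those generators of $\omega$
that it contains.
\item[(C3)] If $\omega_1^{\circ} \cap \ldots \cap \omega_s^{\circ}$ is
nonempty, then it equals $(\omega_1 \cap \ldots \cap \omega_s)^{\circ}$.
\end{itemize}

Choose nonzero homogeneous generators $f_1,\ldots,f_r$ of the algebra $R$, and
let $v_j \in K \oplus M$ be the degree of $f_j$. The \emph{orbit cone} of
$z \in \Xb$ is
$$
\omega(z)
\; := \;
\cone(u; \; f(z) \ne 0 \text{ for some } f \in R_u)
\; = \;
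\cone(v_j; \; f_j(z) \ne 0).
$$
The two cones agree because $R_u$ is spanned by monomials in the $f_j$. Thus,
orbit cones are polyhedral and finite in number. Note that $h(z) \ne 0$ for
some $h \in R_E$, where $E \in K$, implies $E \in \Pi(\omega(z))$, since some
homogeneous component of $h$ is nonzero at $z$.

The next statement is contained in~\cite[Corollary~2.4]{BeHa}. The point $y$ is
the usual limit of $z$ under a one-parameter subgroup, and we write it down
directly.

\begin{lemma}
\label{faces}
Let $z \in \Xb$ and $\tau \preceq \omega(z)$. Then there is a point
$y \in \Xb$ with $\omega(y) = \tau$ such that $f(y) = f(z)$ holds for all
homogeneous $f$ with degree in $\tau$.
\end{lemma}

\begin{proof}
Define a linear map $\varphi \colon R \to \KK$ by sending $f \in R_u$ to $f(z)$
if $u \in \tau$, and to $0$ otherwise. Then $\varphi(1) = 1$, and for
homogeneous $f,g$ we have $\varphi(fg) = \varphi(f)\varphi(g)$. Indeed, if
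$f(z)g(z) = 0$, then both sides vanish. If not, then both degrees lie in
$\omega(z)$, and (C2) applies. So $\varphi$ is the evaluation at a point
$y \in \Xb$, and $\omega(y) = \tau$ holds by~(C2).
\end{proof}

\section{A monomial test for semistability}
\label{sec:crit}

This section contains the main step. Recall that $A$ is our fixed ample divisor.

\begin{theorem}
\label{criterion}
For $u = (D,w) \in K \oplus M$ and $z \in \Xb$, the following are equivalent.
\begin{enumerate}
\item[(i)] The point $z$ lies in $q^{-1}(X^{ss}(u))$.
\item[(ii)] Some face $\tau \preceq \omega(z)$ satisfies $u \in \tau^{\circ}$
and $A \in \Pi(\tau)^{\circ}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~(ii). By~(C2), we have $\tau = \cone(v_j; \; j \in J)$ for a set $J$ of
indices with $f_j(z) \ne 0$. By~(C1), there are \emph{positive} integers $n$,
$a_j$, $b_j$ with
$$
nu \; = \; \sum_{j \in J} a_j v_j,
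\qquad\qquad
nA \; = \; \sum_{j \in J} b_j \Pi(v_j).
$$
They give two monomials
$$
f \; := \; \prod_{j \in J} f_j^{a_j} \; \in \; R_{nu},
\qquad\qquad
g \; := \; \prod_{j \in J} f_j^{b_j} \; \in \; R_{nA}.
$$
The same generators occur in both, so $X_f = X_g$, and this set is affine
by~(A1). Hence $X_f \subset X^{ss}(u)$. Lemma~\ref{charts} gives
$z \in \Xb_f = q^{-1}(X_f)$, which proves~(i).

Assume~(i). Then there are $n > 0$ and $f \in R_{nu}$ such that $X_f$ is affine
and $z \in q^{-1}(X_f) = \Xb_f$. In particular, $u \in \omega(z)$. Let
$\tau \preceq \omega(z)$ be the face with $u \in \tau^{\circ}$, and take $y$ as
in Lemma~\ref{faces}. Then $f(y) = f(z) \ne 0$, and therefore
$y \in \Xb_f = q^{-1}(X_f)$.

By~(A2), the sheaf $\mathcal{O}(mA-nD)$ is globally generated for some $m > 0$.
It is invertible on $X_f$, because $nD$ is principal there. So a single section
$h \in R_{mA-nD}$ generates its stalk at $q(y)$, which means $q(y) \in X_h$.
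As $fh$ belongs to $R_{mA}$, the set $X_{fh} = X_f \cap X_h$ is affine, and
Lemma~\ref{charts} gives $y \in \Xb_{fh}$. Thus $h(y) \ne 0$, and $mA-nD$ lies
in $\Pi(\omega(y)) = \Pi(\tau)$. Using~(C1), we obtain
$$
mA \; = \; nD + (mA-nD)
\; \in \; \Pi(\tau)^{\circ} + \Pi(\tau)
\; \subset \; \Pi(\tau)^{\circ}.
$$
This proves~(ii).
\end{proof}

The proof also yields an affine cover that can be read off from the degrees
$v_j$ and $A$, without knowing the relations among the $f_j$. We need it only
in Section~\ref{sec:ex}.

\begin{corollary}
\label{cover}
For $J \subset \{1,\ldots,r\}$, put $f_J := \prod_{j \in J} f_j$ and
$\tau_J := \cone(v_j; \; j \in J)$. Then $X^{ss}(u)$ is the union of the sets
$X_{f_J}$ with $u \in \tau_J^{\circ}$ and $A \in \Pi(\tau_J)^{\circ}$, and
these sets are affine.
\end{corollary}

\begin{proof}
For each such $J$, the two monomials above show that $X_{f_J} = X_f = X_g$ is
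an affine subset of $X^{ss}(u)$. Every point of $X^{ss}(u)$ is of the form
$q(z)$ with $z$ satisfying~\ref{criterion}~(ii), and the first part of the
preceding proof places it in one of these sets.
\end{proof}

\section{The order on GIT-bags}
\label{sec:bags}

We now recall the GIT-bags of~\cite[Section~4]{BeHa} and deduce the main
theorem. The cones $\Pi(\omega(z))$ are the orbit cones for the $K$-grading of
$R$. The GIT-cone corresponding to $\Xh \subset \Xb$ is
$$
\kappa_X \; := \; \bigcap_{z \in \Xh} \Pi(\omega(z)).
$$
Let $C_T(X)$ be the set of all orbit cones $\omega$ with
$\kappa_X^{\circ} \subset \Pi(\omega)^{\circ}$. For $u \in K \oplus M$, we put
$$
C(u) \; := \; \{\omega \in C_T(X); \; u \in \omega^{\circ}\}.
$$
The condition $C(u) \ne \emptyset$ is written $u \in C_T^{\sharp}(X)$
in~\cite{BeHa}.

\begin{definition}
\label{bagdef}
If $C(u)$ is nonempty, then the \emph{GIT-bag} of $u$ is
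$$
\mu(u) \; := \; \bigcap_{\omega \in C(u)} \omega.
$$
Two GIT-bags satisfy $\mu_1 \ge \mu_2$ if each $\omega_1 \in C_T(X)$ with
$\mu_1^{\circ} \subset \omega_1^{\circ}$ has a face $\omega_2 \in C_T(X)$ with
$\mu_2^{\circ} \subset \omega_2^{\circ}$.
\end{definition}

Each inclusion of relative interiors occurring here can be tested on a single
vector. The argument is that of~\cite[Lemma~2.12]{BeHa}.

\begin{lemma}
\label{onevector}
Let $\omega$ be an orbit cone.
\begin{enumerate}
\item[(i)] We have $\omega \in C_T(X)$ if and only if
$A \in \Pi(\omega)^{\circ}$.
\item[(ii)] If $\omega \in C_T(X)$ and $C(u) \ne \emptyset$, then
$\mu(u)^{\circ} \subset \omega^{\circ}$ is equivalent to $\omega \in C(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(C3), the set $\mu(u)^{\circ}$ is the intersection of the relative interiors
of the members of $C(u)$. In particular, it contains $u$. This gives~(ii).

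By~(A1) and Lemma~\ref{charts}, a point $z \in \Xb$ lies in $\Xh$ if and only
if $g(z) \ne 0$ for some $g \in R_{mA}$ with $m > 0$, that is, if and only if
$A \in \Pi(\omega(z))$. So $\kappa_X$ is the intersection of the projected
orbit cones containing $A$. Each such cone $\Pi(\omega(z))$ has a face
$\varrho$ with $A \in \varrho^{\circ}$. This face is the image of
$\omega(z) \cap \Pi^{-1}(\varrho) \preceq \omega(z)$, and hence it is a
projected orbit cone by Lemma~\ref{faces}. Therefore, $\kappa_X$ is already the
intersection of the projected orbit cones having $A$ in their relative
interior. Now~(i) follows from~(C3) in the same way as~(ii).
\end{proof}

\begin{theorem}
\label{main}
A vector $u \in K \oplus M$ has a GIT-bag if and only if $X^{ss}(u)$ is
nonempty. For any two such vectors $u_i = (D_i,w_i)$, we have
$$
X^{ss}(u_1) \subset X^{ss}(u_2)
\iff
\mu(u_1) \ge \mu(u_2).
$$
\end{theorem}

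\begin{proof}
By Lemmas~\ref{faces} and~\ref{onevector}~(i), Theorem~\ref{criterion} reads
\begin{equation}
\label{formula}
q^{-1}(X^{ss}(u))
\; = \;
\{z \in \Xb; \; \omega(z) \text{ has a face in } C(u)\}.
\end{equation}
Every member of $C(u)$ is the orbit cone of some point, and that point then
lies in the set~\eqref{formula}. Since $q$ is surjective, the first assertion
follows.

By Lemma~\ref{onevector}~(ii), the relation $\mu(u_1) \ge \mu(u_2)$ means that
each member of $C(u_1)$ has a face in $C(u_2)$. If this holds, then the
set~\eqref{formula} for $u_1$ is contained in the one for $u_2$, because a face
of a face is a face. Applying $q$ gives $X^{ss}(u_1) \subset X^{ss}(u_2)$.
Conversely, assume this inclusion, and let $\omega(z) \in C(u_1)$. Then $z$
lies in $q^{-1}(X^{ss}(u_1))$, hence in $q^{-1}(X^{ss}(u_2))$, and so
$\omega(z)$ has a face in $C(u_2)$.
\end{proof}

\section{An example}
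\label{sec:ex}

To see the two monomials in a concrete case, we take the $\KK^*$-surface
of~\cite[Example~6.1]{BeHa}.

\begin{example}
Let $X$ be the first Hirzebruch surface. Then $K \cong \ZZ^2$, and $R$ is a
polynomial ring in $f_1,\ldots,f_4$. The lifted action of $T = \KK^*$ is given
by the last coordinates of the degrees
$$
v_1 = (1,0,1), \quad v_2 = (0,1,0), \quad v_3 = (1,0,-1), \quad v_4 = (1,1,0).
$$
The divisor $A = (2,1)$ is ample, and every $\tau_J$ is an orbit cone.

Consider $u_1 = (1,1,0)$, whose underlying divisor is not ample. The condition
$u_1 \in \tau_J^{\circ}$ holds precisely for $J = \{4\}$, $\{1,2,3\}$ and
$\{1,2,3,4\}$. The first set violates $A \in \Pi(\tau_J)^{\circ}$, and indeed
$X_{f_4}$ contains the complete curve cut out by $f_2$. For the second, we may
take
$$
f \; = \; f_1f_2^2f_3 \; \in \; R_{2u_1},
\qquad\qquad
g \; = \; f_1f_2f_3 \; \in \; R_{A}.
$$
For the ample class $u_2 = (2,1,0)$, the admissible sets are $\{1,2,3\}$,
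$\{1,3,4\}$ and $\{1,2,3,4\}$. Corollary~\ref{cover} gives
$$
X^{ss}(u_1) \; = \; X_{f_1f_2f_3}
\; \subset \;
X_{f_1f_2f_3} \cup X_{f_1f_3f_4} \; = \; X^{ss}(u_2).
$$
Put $\omega := \cone(v_1,v_2,v_3)$ and
$\omega' := \cone(v_1,v_3,v_4) \subset \omega$. Then $C(u_1) = \{\omega\}$ and
$C(u_2) = \{\omega,\omega'\}$. Hence
$\mu(u_1) = \omega \ge \omega' = \mu(u_2)$, as Theorem~\ref{main} predicts,
although $\omega'$ is not a face of $\omega$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ArHa}
I.~V.~Arzhantsev, J.~Hausen:
Geometric invariant theory via Cox rings.
J. Pure Appl. Algebra 213 (2009), 154--172.

\bibitem{BeHa}
F.~Berchtold, J.~Hausen:
GIT-equivalence beyond the ample cone.
Michigan Math. J. 54 (2006), 483--515.
Statements are numbered as in arXiv:math/0503107.

\bibitem{BeHa2}
F.~Berchtold, J.~Hausen:
Cox rings and combinatorics.
Trans. Amer. Math. Soc. 359 (2007), 1205--1252.

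\bibitem{BrPr}
M.~Brion, C.~Procesi:
Action d'un tore dans une vari\'et\'e projective.
In: Operator algebras, unitary representations, enveloping algebras, and
invariant theory. Progr. Math. 92, Birkh\"auser, 1990, 509--539.

\bibitem{Co}
D.~A.~Cox:
The homogeneous coordinate ring of a toric variety.
J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{DoHu}
I.~V.~Dolgachev, Y.~Hu:
Variation of geometric invariant theory quotients.
Publ. Math. IH\'ES 87 (1998), 5--51.

\bibitem{Har}
R.~Hartshorne:
Algebraic geometry.
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Ha}
J.~Hausen:
Geometric invariant theory based on Weil divisors.
Compositio Math. 140 (2004), 1518--1536.

\bibitem{KKLV}
F.~Knop, H.~Kraft, D.~Luna, T.~Vust:
Local properties of algebraic group actions.
In: Algebraische Transformationsgruppen und Invariantentheorie.
DMV Seminar 13, Birkh\"auser, 1989, 63--75.

\bibitem{Mu}
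D.~Mumford, J.~Fogarty, F.~Kirwan:
Geometric invariant theory.
Third edition, Springer, 1994.

\bibitem{Re}
N.~Ressayre:
The GIT-equivalence for $G$-line bundles.
Geom. Dedicata 81 (2000), 295--324.

\bibitem{Ro}
R.~T.~Rockafellar:
Convex analysis.
Princeton University Press, 1970.

\bibitem{Th}
M.~Thaddeus:
Geometric invariant theory and flips.
J. Amer. Math. Soc. 9 (1996), 691--723.

\end{thebibliography}

\end{document}
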